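\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{On Bremermann's Problem for Hypersurface Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$ we construct a bounded, strictly pseudoconvex domain in $\C^n$, biholomorphic to the ball, which is not Runge although its intersection with every closed analytic subset $A\neq\C^n$ is Runge in $A$.
\end{abstract}

\section{Introduction}

Bremermann \cite{Br} asked whether the Runge property of a Stein domain $D\subset\C^n$ can be read off from its intersections with complex lines. Joi\c ta \cite{Jo} showed that it cannot, even if $D$ is bounded and strictly pseudoconvex with real analytic boundary. Other counterexamples are due to Abe \cite{Ab} and Wold \cite{Wo}. Wold's example is a Fatou--Bieberbach domain which is Runge in $\C^*\times\C$ but not in $\C^2$; see \cite{HKR} for extensions to other manifolds. Since it is simply connected, the argument principle shows that its intersection with every closed complex curve is Runge in that curve. Open sets with this last property are studied in \cite{CJ}.

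These results leave the following question.

\begin{quote}
Let $D$ be a Stein domain in $\C^n$ such that $D\cap A$ is Runge in $A$ for every closed analytic subset $A\neq\C^n$. Must $D$ be Runge in $\C^n$?
\end{quote}

For $n=2$ Wold's example answers it. For $n\geq3$ the argument principle says nothing about sets $A$ of dimension $\geq 2$, and the product of a two-dimensional example with a ball already fails the test on a plane. One might even expect surfaces to suffice, since pseudoconvexity can be tested on two-dimensional planes \cite{Le}. We prove that the answer is negative in every dimension.

\begin{teo}\label{main}
Let $n\geq2$. There is a domain $D\subset\C^n$, the image of the unit ball under an injective holomorphic map defined near the closed ball, such that:
\begin{enumerate}
\item[\rm(i)] $D$ is not Runge in $\C^n$;
\item[\rm(ii)] $f^{-1}(D)$ is Runge in $Y$ for every Stein space $Y$ of dimension $<n$ and every holomorphic map $f:Y\to\C^n$.
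\end{enumerate}
In particular $D$ is bounded and strictly pseudoconvex with real analytic boundary, and $D\cap A$ is Runge in $A$ for every closed analytic subset $A\neq\C^n$.
\end{teo}

There is no restriction on the degree or on the singularities of $A$, and the bound on $\dim Y$ clearly cannot be raised. As far as we know, for $n\geq3$ no example was known even for two-dimensional $A$.

\begin{cor}\label{cor}
{\rm(a)} The theorem remains true if $\C^n$ is replaced by any Stein manifold of dimension $n\geq2$.

{\rm(b)} For $1\leq k<n$ there is a bounded domain in $\C^n$, biholomorphic to the ball, which satisfies {\rm(ii)} whenever $\dim Y\leq k$, but whose intersection with $\C^{k+1}\times\{0\}$ is not Runge.
\end{cor}

We do not know whether for $n\geq 3$ a Fatou--Bieberbach domain can satisfy (i) and (ii).

Here is the plan. We take a curve with $b^{n-1}$ sheets over a sector, where $b$ is large, and glue one end of a tube around it, with all its sheets, into a single sheet at the other end. This gives a Runge domain $\Omega\subset\C^n$ and a closed set $Z\subset\Omega$. Suppose that a compact set disjoint from $Z$ has a hull which meets $Z$ and lies in a variety of dimension $k<n$. We measure this hull by Monge--Amp\`ere masses of an extremal function. The branching forces these masses to decay faster than the comparison principle allows in dimension $k$. On the other hand, there is a finite union of disjoint tubes around arcs in $\Omega\setminus Z$ whose polynomial hull does meet $Z$. Finally we enclose these tubes in a ball.

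Some ingredients are borrowed. Removing a piece of the boundary which lies inside another part of the hull is a device of Stolzenberg, and working with a set which is holomorphically convex in the complement of a hypersurface is Wold's idea; for both see \cite{Wo}. The joining of several pieces into one ball is modelled on Forn\ae ss and Stout \cite{FS}.

\section{The Example}

Complex spaces are reduced, and $\widehat K$ is the holomorphic hull of $K$. An open subset $W$ of a Stein space is Runge if and only if $\widehat K\subset W$ for every compact $K\subset W$. We use the Monge--Amp\`ere calculus of Bedford and Taylor \cite{BT} for bounded plurisubharmonic functions, and Rossi's local maximum principle \cite{Ro} in its plurisubharmonic form (see \cite{Ry}):

\begin{quote}
(LM) If $W$ is a relatively open subset of $\widehat K\setminus K$ and $v$ is plurisubharmonic near $\overline W$, then $v\leq\max_{\partial W}v$ on $W$, the boundary being taken in $\widehat K$. In particular, a plurisubharmonic function defined near $\widehat K$ has the same maximum on $\widehat K$ as on $K$.
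\end{quote}

Put $m=n-1$. On $\C^m$ we write $\|\cdot\|$ for the maximum norm, $|\cdot|$ for the Euclidean norm, and $\B$ for the closed Euclidean unit ball. Fix numbers
$$\frac m{m+1}<\alpha<1,\qquad \frac\pi2<\theta_1<\theta_2<\theta_3<\theta_4<\frac{\pi}{2\alpha}.$$
For a large integer $b$ put
$$q=(\log b)^2,\quad R=q/24,\quad N=q^{m+1}+2,\quad \Lambda=b^{1+1/m},\quad \rho=b/\Lambda .$$
We shall impose finitely many inequalities on $b$. They hold for large $b$ because $\Lambda^\alpha/b$ is a positive power of $b$, while $q$ and $N$ grow like powers of $\log b$. The first two are
\begin{equation}\label{b}
R\geq6+2\log b,\qquad b^{1/m}>3(12q)^m .
\end{equation}
Once $b$ is fixed, we choose a second large parameter $s$. The symbols $O(1)$ and $o(1)$ refer to $s\to\infty$; they may depend on $b$ and are uniform in the coordinates. The construction takes five steps.

\subsection*{Step 1. A rational function}

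Let
$$p(\zeta)=\prod_{\nu=1}^b(\zeta-i\nu),\qquad F(\zeta)=\frac{p'(\zeta)}{p(\zeta)}=\sum_{\nu=1}^b\frac1{\zeta-i\nu}.$$
We have $\re F(\zeta)=\re\zeta\cdot\sum|\zeta-i\nu|^{-2}$, and $F'\neq0$ on the imaginary axis. Hence no critical value of $F$ lies on the imaginary axis.

Outside the discs $\Delta_\nu=\{|\zeta-i\nu|<1/2\}$ we have $|F|\leq 6+2\log b\leq R$. By the argument principle, for $|t|>R$ the equation $F(\zeta)=t$ has exactly one solution $\eta_\nu(t)$ in each $\Delta_\nu$, and these are all its solutions.

For $|\zeta|\geq4b$ we have $|\zeta F(\zeta)/b-1|\leq1/3$. By Rouch\'e's theorem in the variable $1/\zeta$, for $0<|t|\leq1/8$ the equation has exactly one solution $\eta_0(t)$ with $|\zeta|\geq4b$. It is simple, depends holomorphically on $t$, and satisfies $|\eta_0(t)|>5b$.

The next lemma says that the sheet $\eta_0$ carries only a small part of a subharmonic function.

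\begin{lem}\label{mix}
Let $M\geq0$ be subharmonic on $\{\zeta\in\C:|F(\zeta)|<3R\}$ and assume that
$$\sum_{F(\zeta)=t}M(\zeta)\leq a\,(\re t)^+\qquad\text{for }0<|t|<3R .$$
Then $M(\eta_0(t))\leq\dfrac{6q}b\,a\,(\re t)^+$ for $0<|t|\leq1/8$.
\end{lem}

\begin{proof}
Let $a_\nu=\max_{|t|=2R}M(\eta_\nu(t))$. By the mean value inequality, $\pi R^2a_\nu$ is at most the integral of $M\circ\eta_\nu$ over $\{R<|t|<3R\}$. Summing, we get $\sum a_\nu\leq24Ra=qa$. The function
$$\omega_\nu(\zeta)=\frac2\pi\int_{\nu-1/2}^{\nu+1/2}\frac{\re\zeta}{|\zeta-iy|^2}\,dy$$
is positive and harmonic in the right half-plane, and is $\geq1$ on the right half of $\Delta_\nu$. Since $M\leq a\re F$ in the right half-plane, $M$ tends to $0$ at the imaginary axis and at infinity. The maximum principle gives $M\leq\sum a_\nu\omega_\nu$ on $\{\re\zeta>0,\ |F|<2R\}$. If $\re\zeta>0$ and $|\zeta|\geq4b$, then
$$\omega_\nu(\zeta)\leq\frac8\pi\,\frac{\re\zeta}{|\zeta|^2},\qquad \re F(\zeta)\geq\frac{4b}9\,\frac{\re\zeta}{|\zeta|^2},$$
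so $\omega_\nu\leq6\re F/b$. This proves the lemma for $\re t>0$. For $\re t\leq0$ the hypothesis gives $M(\eta_0(t))=0$.
\end{proof}

\subsection*{Step 2. The domain $\Omega$ and the set $Z$}

Let $S=\{t\neq0:|\arg t|<\theta_4\}$ and $g(t)=\re t^\alpha+1-N$. On $S$ we have $\re t^\alpha\geq c_0|t|^\alpha$, where $c_0=\cos\alpha\theta_4>0$. Thus $g\geq1-N$ and, for large $b$,
\begin{equation}\label{g}
\begin{gathered}
g\leq-1\ \text{ if }|t|\leq q^{m+1},\qquad g\leq b-1\ \text{ if }|t|\leq2b,\\
g\geq bN+1\ \text{ if }|t|\geq\Lambda/5 .
\end{gathered}
\end{equation}
For $w\in\C^m$ define $Q=(Q_1,\dots,Q_m)$ by
$$Q_j(t,w)=p(w_j)-q^jp'(w_j)/t .$$
This is a monic polynomial of degree $b$ in $w_j$, whose zeros are the solutions of $F(w_j)=t/q^j$. They are simple for all $j$ unless $t$ belongs to a finite set $\mathcal C$, which misses the imaginary axis. For $|t|\leq q^j/8$ one of the zeros is $\zeta_j(t):=\eta_0(t/q^j)$, and the others are at distance $>b$ from it. Write $\zeta(t)=(\zeta_1(t),\dots,\zeta_m(t))$.

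Put $\beta=e^{-sN}$ and $\widetilde X=\{t\in S:\rho/2<|t|<5\Lambda\}\times\C^m$. Let $X$ be obtained from $\widetilde X$ by the identification
\begin{equation}\label{glue}
(\Lambda t,w')\sim(t,w),\qquad w=\zeta(t)+\beta w',\qquad \rho/2<|t|<5 .
\end{equation}
Then $X$ is a fibre product of $m$ affine line bundles over the annulus $\Sigma=S/(t\sim\Lambda t)$. Such bundles are holomorphically trivial, so $X\cong\Sigma\times\C^m$ by a map which is affine on the fibres.

We record two estimates on $\widetilde X$. In the second, $|t|\leq5$ and $\ell=\log\|w-\zeta(t)\|$:
\begin{align}
\log^+\|Q(t,w)\|&=b\log^+\|w\|+O(1),\label{Q1}\\
\log\|Q(t,w)\|&\leq\max(\ell,b\ell)+O(1).\label{Q2}
\end{align}
Let $v=\log\|Q\|-sg$, a plurisubharmonic function on $\widetilde X$. We compare its values at the two points in \eqref{glue}.

If $|t|$ is near $1/4$, then \eqref{g} and \eqref{Q1} give, for large $s$,
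$$v(\Lambda t,w')\leq b\log^+\|w\|+sbN-s(bN+1)+O(1)\leq\log^+\|Q(t,w)\|\leq v^+(t,w).$$
If $|t|$ is near $\rho$, put $\ell'=\log\|w'\|=\ell+sN$. By \eqref{Q2},
$$v(t,w)\leq\max(\ell,b\ell)+s(N-1)+O(1).$$
Suppose that $v(t,w)>0$. Then $\ell'\geq s-O(1)$, so $v(\Lambda t,w')\geq b\ell'-s(b-1)-O(1)$. It follows that
$$v(\Lambda t,w')-v(t,w)\geq s+(b-1)\min\bigl(\ell'-s,\ s(N-1)\bigr)-O(1)>0 .$$
Therefore
$$V=\begin{cases}\max\bigl(v^+(t,w),\,v^+(\Lambda t,w')\bigr),&\rho\leq|t|\leq1/4,\\ v^+(t,w),&1/4\leq|t|\leq b,\end{cases}$$
is a well defined continuous plurisubharmonic function on $X$. Set
$$\Omega=\{V<1,\ |\arg t|<\theta_3\}\subset\subset X .$$

Write $X=\{r_1<|z_1|<r_2\}\times\C^m\subset\C^n$. Replacing the coordinate $z_2$ by $(1+\epsilon_1z_2)/z_1$ with $\epsilon_1>0$ small, we may assume that $|z_1z_2-1|<1/2$ on $\Omega$. Then \emph{$\Omega$ is Runge in $\C^n$}. Indeed, $z_1$ has no zero on the polynomial hull of a compact subset of $\Omega$. By (LM), applied to $\pm\log|z_1|$, this hull lies in $X$. By (LM), applied to $V$ and $|\arg t|$, it lies in $\Omega$.

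Let $\widetilde\Omega\subset\widetilde X$ be the preimage of $\Omega$. On $\widetilde\Omega$ we have $v<1$ for $\rho\leq|t|\leq\Lambda/4$. So by \eqref{g},
\begin{equation}\label{near}
\text{on }\widetilde\Omega\cap\{\rho\leq|t|\leq q^{m+1}\},\ \text{ each $w_j$ is within $o(1)$ of a zero of $Q_j(t,\cdot)$.}
\end{equation}
Define
$$T=\{(t,w)\in\widetilde\Omega:\ |t|>1/2,\ \beta\|w\|<1\}.$$
For $1/2<|t|\leq b$ we have $\beta\|w\|=o(1)$ on $\widetilde\Omega$, by \eqref{g} and \eqref{Q1}. For $|t|\geq b$, \eqref{glue} and \eqref{near} show that $\beta\|w\|$ is either $o(1)$ or greater than $2$. Hence $T$ is open and closed in $\widetilde\Omega\cap\{|t|>1/2\}$. Finally let
$$Z=\text{the image in $X$ of }T\cap\{\re t\geq0,\ |t|\geq1\},\qquad U=\Omega\setminus Z .$$
The part of $T$ with $1\leq|t|\leq\Lambda$ and $\re t\geq 0$ already maps onto $Z$, so $Z$ is closed in $\Omega$. It contains the whole fibre of $\Omega$ over the class of $t=2$. Let $X'$ be $X$ with its fibre over that class removed. Then $X'$ is a Stein domain in $\C^n$ and $U\subset X'$.

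\subsection*{Step 3. Hulls in spaces of dimension less than $n$}

\begin{prop}\label{low}
For $s$ large the following holds. If $Y$ is a Stein space with $\dim Y\leq m$, $f:Y\to\C^n$ is holomorphic and $K\subset f^{-1}(U)$ is compact, then $f(\widehat K)\subset U$.
\end{prop}

\begin{proof}
We first fix a function $\sigma$ which does not depend on $s$. Choose $r\in(2,3)$ such that the circle $|t|=r$ misses $\mathcal C$. For $\re t>0$, $|t|>1$ put
$$\sigma(t)=\Bigl(\re(t-1/t)-\epsilon_2\sum_{c\in\mathcal C,\ \re c>0}\log\Bigl|\frac{t+\bar c}{t-c}\Bigr|\Bigr)^+,$$
and put $\sigma=0$ elsewhere. This function is continuous and subharmonic on $\C$, and its support misses $\mathcal C$. For $\epsilon_2>0$ small,
\begin{equation}\label{sigma}
\sigma\leq(\re t)^+\ \text{ on }\C,\qquad \sigma\geq\tfrac12(\re t)^+\ \text{ near the circle }|t|=r .
\end{equation}

We argue by induction on $\dim Y$, the case $\dim Y=0$ being trivial. Since $\Omega$ is Runge, $f(\widehat K)\subset\Omega$. Replacing $Y$ by a small Runge neighborhood of $\widehat K$, we may assume that $f(Y)\subset\Omega$ and that $Y$ is a closed analytic subset of some $\C^l$, with coordinate $y$, such that $|y|<1$ on $\widehat K$. Assume that $f(\widehat K)$ meets $Z$.

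Let $Y_T$ be the fibre product of $f:Y\to\Omega$ and $T\to\Omega$. The map $Y_T\to Y$ is locally biholomorphic, and $t,w_1,\dots,w_m$ are holomorphic functions on $Y_T$. The preimage in $Y_T$ of a compact subset of $Y$ is mapped properly by $t$ to $\{1/2<|t|<5\Lambda\}$. Let $E\subset Y_T$ be the preimage of $\widehat K$.

\medskip
(a) \emph{There is a point $y_0\in E$ with $\sigma(t(y_0))>0$ and $|t(y_0)|<2\Lambda$, near which $Y_T$ is smooth and $t$ is not constant.}

Suppose not, and let $H=\{\re t\geq0,\ 1\leq|t|\leq2\Lambda\}$. Only finitely many irreducible components of $Y$ meet $\widehat K$. Hence $E$ lies in the singular locus over a nonempty open subset of $H$. Since $f(K)\cap Z=\emptyset$, there is a connected open neighborhood $H'$ of $H$ over which $Y_T$ contains no preimage of a point of $K$.

Let $\varphi\in\OO(Y)$ vanish on $\Sing Y$. The function
$$\tau\mapsto\log\max\{|\varphi(y)|:y\in E,\ t(y)=\tau\},$$
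taken to be $-\infty$ on empty fibres, is upper semicontinuous on $H'$. Over a small disc in $H'$ we can identify $E$ with an open subset of $\widehat K\setminus K$ and apply (LM) to $\log|\varphi|$ minus any harmonic function of $t$. This is Wermer's standard argument, and it shows that our function is subharmonic or identically $-\infty$. As it is $-\infty$ on an open set, it is identically $-\infty$.

Thus a neighborhood in $\widehat K\setminus K$ of the compact set $\widehat K\cap f^{-1}(Z)$ lies in $\Sing Y$. Let $W$ be a relatively compact open subset of this neighborhood containing $\widehat K\cap f^{-1}(Z)$. Then $\partial W$ is a compact subset of $\Sing Y\cap f^{-1}(U)$, and by (LM) its hull in $\Sing Y$ contains $W$. This contradicts the induction hypothesis and proves (a). We also write $y_0$ for the image of this point in $Y$.

\medskip
(b) \emph{An extremal function.}

Let $O$ be an open neighborhood of $K$ in $Y\cap\{|y|<1\}$ with $f(\overline O)\cap Z=\emptyset$, and put $Y'=Y\cap\{|y|^2<2\}$. Consider the plurisubharmonic functions $\psi\leq1$ on $Y'$ with $\psi\leq0$ on $O$. Let $u$ be the upper semicontinuous regularization of their supremum on the regular part of $Y'$. Then
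$$(|y|^2-1)^+\leq u\leq1,$$
and the usual balayage on small balls shows that $u$ is maximal outside $\overline O$.

Moreover $u=0$ near $y_0$. To see this, use Cartan's Theorem A to find holomorphic vector fields on $\C^l$ which preserve the ideal of $Y$ and span the tangent space of $Y$ at $y_0$. Let $\phi$ be a composition of their flows for small times. Then $\phi(\widehat K)\subset Y'$ and $\phi(K)\subset O$, so (LM) gives $\psi(\phi(y_0))\leq0$ for every competitor $\psi$. The points $\phi(y_0)$ fill a neighborhood of $y_0$.

Let $k$ be the dimension of the irreducible component of $Y'$ through $y_0$, so that $1\leq k\leq m$. Pass to a resolution of singularities of this component, and from now on let $Y_T$ denote the fibre product of the resolution with $T$ over $\Omega$. It is a manifold of pure dimension $k$. The function $u$ lifts, and extends across a nowhere dense analytic set, to a bounded plurisubharmonic function on $Y_T$, still with $u\geq(|y|^2-1)^+$. The measure $(dd^cu)^k$ does not charge nowhere dense analytic sets. It therefore vanishes in a neighborhood of the part of $Y_T$ lying over $\{\re t\geq0,\ |t|\geq1\}$.

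\medskip
(c) \emph{The masses.}

For $0<\ep<1/(10\Lambda)$ consider the positive current
$$J^\ep=(\ep\sigma(t)-u)^+\,(dd^cu)^{k-1}$$
of bidimension $(1,1)$ on $Y_T$. On its support $|y|^2\leq3/2$ and $t\in\supp\sigma$. Hence $t$ is a proper map from this support to $\{|t|<5\Lambda\}$. Near the support,
$$dd^cJ^\ep=dd^c\max(\ep\sigma,u)\wedge(dd^cu)^{k-1}-(dd^cu)^k\geq0,$$
because the last term vanishes. So $M^\ep=t_*J^\ep$ is a nonnegative subharmonic function on $\{|t|<5\Lambda\}$.

For $0\leq j\leq m$ let
$$T_j=\{(t,w)\in T:\ |t|<q^{j+1}/8,\ |w_i-\zeta_i(t)|<1\text{ for all }i>j\}.$$
By \eqref{near} this set is open and closed in $T\cap\{|t|<q^{j+1}/8\}$. Pushing forward only the part of $J^\ep$ over $T_j$, we get a nonnegative subharmonic function $M_j^\ep$ on $\{|t|<q^{j+1}/8\}$. Note that $M^\ep_m=M^\ep$ on that disc. All these functions vanish for $\re t<0$, and so also for $\re t=0$, since a half-plane is not thin at its boundary points. Inequalities between subharmonic functions which hold almost everywhere on an open set hold everywhere on it; we use this without comment. Put
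$$\mu(\ep)=\max_{|t|=r}M_0^\ep(t)<\infty .$$

\medskip
(d) \emph{The upper bound.}

For $|t|$ near $r$, \eqref{glue} identifies the part of $T$ over $\Lambda t$ with the part of $T_0$ over $t$. By \eqref{sigma} we have $\sigma(\Lambda t)\leq2\Lambda\sigma(t)$ there. So for small $\ep$ we get $M^\ep(\Lambda t)\leq M_0^{2\Lambda\ep}(t)$, and by the maximum principle
\begin{equation}\label{top}
M^\ep(t)\leq\mu(2\Lambda\ep)\qquad\text{for }|t|\leq r\Lambda .
\end{equation}
In the right half of the disc $|t|<r\Lambda$, the harmonic measure of the semicircle is $\frac2\pi\arctan\frac{2r\Lambda\re t}{r^2\Lambda^2-|t|^2}$. For $|t|\leq\Lambda$ this is at most $\re t/\Lambda$. Hence
\begin{equation}\label{start}
M_m^\ep(t)\leq\Lambda^{-1}\mu(2\Lambda\ep)\,(\re t)^+ .
\end{equation}

Let $1\leq j\leq m$. Near the compact set $\supp\sigma\cap\{|t|\leq q^{m+1}\}$ the zeros of $Q_j(t,\cdot)$ are simple. By \eqref{near}, if $s$ is large, the zero $\xi$ nearest to $w_j$ is a holomorphic function on the part of $T_j$ over a neighborhood of that set. It satisfies $q^jF(\xi)=t$. Push forward by $\xi$ the part of $J^\ep$ over $T_j$, and extend by zero. We obtain a subharmonic function $M\geq0$ on $\{|F|<q/8\}=\{|F|<3R\}$ with
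$$\sum_{F(\zeta)=t/q^j}M(\zeta)=M^\ep_j(t),\qquad M(\zeta_j(t))=M^\ep_{j-1}(t),$$
the second identity holding for $0<|t|<q^j/8$. By Lemma \ref{mix}, a bound $M_j^\ep\leq a(\re t)^+$ implies $M_{j-1}^\ep\leq(6q/b)\,a(\re t)^+$. Starting from \eqref{start}, applying this $m$ times and using $r<3$, we find
\begin{equation}\label{upper}
\mu(\ep)\leq\frac3\Lambda\Bigl(\frac{6q}b\Bigr)^m\mu(2\Lambda\ep)\qquad\text{for all small }\ep>0 .
\end{equation}

\medskip
(e) \emph{The lower bound.}

Choose $\sigma_0>0$ and a smooth function $\chi(t)\geq0$, positive at $t(y_0)$, with compact support in $\{\sigma>\sigma_0,\ |t|<2\Lambda\}$. The form $\Theta=\chi(t)\,dd^c|t|^2$ is closed and positive on $Y_T$. Put $\tau=\ep\sigma_0$ and $\psi=\frac\tau4(1+|y|^2/2)$, so that $0<\psi\leq\tau/2$. On $\supp\Theta$ we have $u>\psi$ outside a compact set. The comparison principle therefore gives
$$\int_{\{u<\psi\}}(dd^c\psi)^{k-1}\wedge\Theta\leq\int_{\{u\leq\psi\}}(dd^cu)^{k-1}\wedge\Theta .$$
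On $\supp\Theta\cap\{u\leq\psi\}$ we have $\ep\sigma-u\geq\tau/2$. Consequently
$$\int M^\ep\chi\,dd^c|t|^2=\int J^\ep\wedge\Theta\geq\frac\tau2\Bigl(\frac\tau8\Bigr)^{k-1}\int_{\{u=0\}}(dd^c|y|^2)^{k-1}\wedge\Theta .$$
The last integral does not depend on $\ep$, and it is positive by (a) and (b). By \eqref{top}, there is $c>0$ such that $\mu(\ep)\geq c\ep^k\geq c\ep^m$ for all small $\ep$.

Iterating \eqref{upper} and comparing with this bound, we obtain
$$(2\Lambda)^{-m}\leq\frac3\Lambda\Bigl(\frac{6q}b\Bigr)^m,\qquad\text{that is,}\qquad b^m\leq3(12q)^m\Lambda^{m-1}.$$
Since $\Lambda^{m-1}=b^{m-1/m}$, this contradicts \eqref{b}.
\end{proof}

\subsection*{Step 4. A compact subset of $U$ whose hull meets $Z$}

Put $\lambda=\pi/(2\theta_2)\in(\alpha,1)$ and
$$h(t)=\frac{\alpha c_0}2\log|t|+\frac{3N}{\cos\lambda\theta_1}\re\,(t/\Lambda)^\lambda .$$
Let $\tilde h$ be a holomorphic function on $S$ with real part $h$. Let
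$$\Gamma=\{r_0\leq|t|\leq2\Lambda,\ |\arg t|\leq\theta(|t|)\},$$
where $r_0\in(1/3,1/2)$ and $\theta$ is a strictly decreasing affine function of $\log|t|$ with values in $(\theta_2,\theta_3)$. In the coordinate $\log t$ this is a trapezoid. It has an inner side $|t|=r_0$, an outer side $|t|=2\Lambda$ and two lateral sides. Let $\gamma$ be the arc formed by the inner side and the lateral sides. We choose $r_0$ and $\theta$ so that $\gamma\cap\mathcal C=\emptyset$.

Put $\kappa=b^{-1}\max_\Gamma h$. For large $b$, whatever $r_0$ and $\theta$ are, we have:
\begin{enumerate}
\item[(h1)] $h-N\leq g-1$ on $\Gamma$;
\item[(h2)] $h<0$ on the inner side, and $h<N$ on the lateral sides;
\item[(h3)] $h>N$ for $|t|=r_0\Lambda$, $|\arg t|\leq\theta_1$;
\item[(h4)] $0<\kappa<1$, and $h>\kappa$ for $|t|=2$.
\end{enumerate}
Indeed, each of the two terms of $h$ is at most $c_0|t|^\alpha/2$ on $\Gamma$, which gives (h1). The second term is negative on the lateral sides, exceeds $N$ on the set in (h3), and tends to $0$ uniformly for $|t|\leq2$ as $b\to\infty$. Also $\log(2\Lambda)/N\to0$ and $\kappa\to0$ as $b\to\infty$. These facts give the rest.

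For a constant $C\geq1$ independent of $s$, let
$$I(C)=\{(t,w):t\in\Gamma,\ \|Q(t,w)\|\leq Ce^{s(h(t)-N)}\}.$$
If $(\Lambda t,w')\in I(C)$ and $\rho\leq|t|\leq2$, then $\log^+\|w'\|\leq s\kappa+O(1)$ by \eqref{Q1}. By \eqref{Q2}, the equivalent point $(t,w)$ satisfies
\begin{equation}\label{end}
\log\|w-\zeta(t)\|\leq s(\kappa-N)+O(1),\qquad \log\|Q(t,w)\|\leq s(\kappa-N)+O(1).
\end{equation}
Since $\kappa-N<1-N\leq g$, we get $v(t,w)<0$ for large $s$. Also $v<0$ on $I(C)$, by (h1). Hence $I(C)\subset\widetilde\Omega$ for large $s$. Let $I\subset\Omega$ be the image of $I(1)$. It meets $Z$, over $t=2$.

Near $\gamma$ the curve $Q=0$ consists of $b^m$ graphs $w=\xi(t)$. One of them coincides with $\zeta(t)$ on the inner side. From this one we delete the \emph{middle part}, lying over $\{|t|=r_0,\ |\arg t|<\theta_1\}$. We are left with $b^m+1$ graphs $\xi_a$ over subarcs $\gamma_a$ of $\gamma$. For $c>0$ put
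$$P_a(c)=\{(t,w):t\in\gamma_a,\ |w-\xi_a(t)|\leq ce^{s(h(t)-N)}\}.$$
We have $h<N$ on $\gamma$, and the zeros of the $Q_j$ are simple there. So we can fix $c$, independent of $s$, such that for large $s$ the part of $I(1)$ over $\gamma$ is covered by the tubes $P_a(c)$ and the similar tube around the middle part. There is also a constant $C$, independent of $s$, with $P_a(10c)\subset I(C)$ for all $a$. Let $P$ and $P^*$ be the images in $X$ of $\bigcup P_a(c)$ and $\bigcup P_a(10c)$.

\begin{prop}\label{hull}
For $s$ large:
\begin{enumerate}
\item[\rm(1)] the polynomial hull of $P$ contains $I$, and so meets $Z$;
\item[\rm(2)] the tubes $P_a(10c)$ map injectively onto pairwise disjoint subsets of $X$, and $P^*$ is $\OO(X')$-convex and lies in one component of $U$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every point of $I\setminus P$ has a representative in $I(1)$ over the interior of $\Gamma$. For a point over the outer side this follows from \eqref{end} and (h4). For a point $(t,w)$ in the tube around the middle part, (h2) gives $w-\zeta(t)=o(\beta)$. Thus $w'=o(1)$, and $(\Lambda t,w')\in I(1)$ by (h3). In both cases the new value of $t$ is interior to $\Gamma$, because $\theta$ is strictly decreasing and greater than $\theta_1$.

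Through such a representative passes a germ of an analytic curve contained in $I(1)$, namely $\{e^{-s\tilde h}Q=\text{const}\}$. So no point of $I\setminus P$ is a peak point of the uniform algebra generated by the polynomials on $I$. By Bishop's theorem the peak points form a boundary, and therefore $I\subset\widehat P$.

(2) We know that $P^*\subset\Omega$. On the lateral sides $\re t<0$. A point of $\widetilde\Omega$ over the inner side represents a point of $Z$ only if $\re t\geq0$ and $\|w-\zeta(t)\|<1$. Since the middle part was deleted, $P^*\subset U$.

The only pairs of distinct points of $\gamma$ with the same image in $\Sigma$ are $t,\Lambda t$ with $t=r_0e^{\pm i\theta(r_0\Lambda)}$. Over such a $t$, the fibre of $P^*$ consists, by (h2), of balls of radius $o(\beta)$. Their centers are the points $\xi_a(t)$ and $\zeta(t)+\beta\xi_a(\Lambda t)$. The coordinates of $\xi_a(\Lambda t)$ lie in the discs $\Delta_\nu$, so they are not $0$. Hence the centers are distinct, and for each $j$ their distinct $j$-th coordinates are at least a constant multiple of $\beta$ apart. It follows that the balls lie in distinct components of a product of finite unions of disjoint closed discs. The same is clearly true in all the other fibres. This proves the injectivity and the disjointness, and it shows that every fibre of $P^*$ is polynomially convex.

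Let $\gamma_\Sigma$ be the image of $\gamma$ in $\Sigma$. Its complement in $\Sigma$ has three components: two contain the ends of $\Sigma$, and the third contains the class of $t=2$. Let $\Sigma'$ be $\Sigma$ with that class removed. By the theorems of Runge and Hartogs--Rosenthal, $\gamma_\Sigma$ is $\OO(\Sigma')$-convex and $\OO(\Sigma')$ is dense in the continuous functions on $\gamma_\Sigma$. Therefore a point of the $\OO(X')$-hull of $P^*$ lies over $\gamma_\Sigma$, and a representing measure for it on $P^*$ is carried by a single fibre. Since the fibres are polynomially convex, $P^*$ is $\OO(X')$-convex.

Finally, every tube is connected and reaches one of the two endpoints of $\gamma$, and some tube reaches both. Over each endpoint, $P^*$ is contained in the polydisc given by the first inequality of \eqref{end}. This polydisc lies in $U$, by \eqref{Q2} and because $\re t<0$ there. So $P^*$ lies in one component of $U$.
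\end{proof}

We now fix $s$ so that both propositions hold.

\subsection*{Step 5. Passing to a ball}

We use Stolzenberg's theorem \cite{St}: if $L_0$ is a polynomially convex compact set, $L$ is the union of $L_0$ and finitely many smooth compact curves, and the map $\check H^1(L,\mathbb Z)\to\check H^1(L_0,\mathbb Z)$ is injective, then $L$ is polynomially convex. It applies in $X'$ after a proper embedding of $X'$ in a Euclidean space.

\begin{lem}\label{ball}
There is a domain $D'$ with $P\subset D'\subset U$ which is biholomorphic to the unit ball and Runge in $X'$.
\end{lem}

\begin{proof}
We start with a remark.

\begin{quote}
$(*)$ Let $\Psi$ be injective and holomorphic near a compact set $L_0\subset\C^n$, and let $\Psi(L_0)$ be $\OO(X')$-convex. If $L_1$ is a polynomially convex compact subset of a small enough neighborhood of $L_0$, and $\Psi'$ is a holomorphic map close enough to $\Psi$ on a fixed neighborhood of $L_0$, then $\Psi'(L_1)$ is $\OO(X')$-convex.
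\end{quote}

Indeed, take a small Stein neighborhood $W$ of $\Psi(L_0)$ which is Runge in $X'$. Then $\Psi'$ has an inverse on $W$, and $\Psi'(L_1)$ is an $\OO(W)$-convex subset of $W$.

Use $z=\log t$ as the variable along $\gamma_a$, translating the resulting arcs so that they are far apart. Each of them, still denoted by $\gamma_a$, consists of at most three segments. The formula
$$(z,w)\mapsto\bigl(t,\ \xi_a(t)+2c\,e^{s(\tilde h(t)-N)}w\bigr),$$
followed by $\widetilde X\to X\subset\C^n$, defines a map $\Phi_a(z,w)=f_a(z)+B_a(z)w$. It is injective and holomorphic near $\gamma_a\times5\B$, and
$$P=\bigcup\Phi_a(\gamma_a\times\tfrac12\B),\qquad P^*=\bigcup\Phi_a(\gamma_a\times5\B).$$
Let $U_0$ be the component of $U$ containing $P^*$. Fix $\delta>0$ so small that the $\delta$-neighborhoods $G_a$ of the $\gamma_a$ are Jordan domains, and the sets $\Phi_a(\overline G_a\times5\B)$ are disjoint, embedded and contained in $U_0$. By $(*)$ we may assume that their union is $\OO(X')$-convex.

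Join each $G_a$ to the next one by a smooth arc, transversal to the boundaries, so that the union $G_0$ of these disjoint arcs and the $\overline G_a$ is contractible. Put
$$L=(G_0\times\{0\})\cup\bigcup_a(\overline G_a\times5\B).$$
The cells $\Phi_a(\overline G_a\times5\B)$ do not disconnect $U_0$. So we can extend the $f_a$, from neighborhoods of the $\overline G_a$, to a map $f_0$ which sends the joining arcs to disjoint smoothly embedded arcs in $U_0$, meeting the cells only at their endpoints. Since $GL_n(\C)$ is connected, the $B_a$ extend continuously along the joining arcs to a matrix function $B_0$ with $\det(f_0',B_0)\neq0$.

Approximate $f_0'$ and $B_0$ by polynomials, using Mergelyan's theorem on the union of $G_0$ with slightly larger closed Jordan domains, and integrate the first approximant. We get a polynomial map $\Phi$, affine in $w$. It is uniformly close to $\Phi_a$ on a fixed neighborhood of $\overline G_a\times5\B$, and $\Phi(\cdot,0)$ is $\mathcal C^1$-close to $f_0$ on the joining arcs. If the approximation is good enough, then:
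\begin{itemize}
\item $\Phi$ is injective on $L$ with nonzero Jacobian, so it is injective near $L$, and $\Phi(L)\subset U_0$;
\item $\bigcup\Phi(\overline G_a\times5\B)$ is $\OO(X')$-convex, by $(*)$;
\item $P\subset\Phi(W_0)$, where $W_0=\bigcup_a\{z\in G_a,\ \delta|w|^2<\dist(z,\partial G_a)\}$.
\end{itemize}
The last property holds because $W_0$ is a fixed neighborhood of $\bigcup\gamma_a\times\frac12\B$. Since $L$ is contractible, Stolzenberg's theorem shows that $\Phi(L)$ is $\OO(X')$-convex.

Let $G$ be a simply connected domain obtained by adding to $\bigcup G_a$ very thin strips along the joining arcs. Let $\varphi$ be a conformal map of $G$ onto the unit disc, and put
$$D_G=\{(z,w)\in G\times\C^m:\ |\varphi(z)|^2+\delta|\varphi'(z)|\,|w|^2<1\}.$$
The map $(\varphi,\sqrt{\delta\varphi'}\,w)$ is a biholomorphism of $D_G$ onto the unit ball. As a sublevel set of a plurisubharmonic function on $G\times\C^m$, the domain $D_G$ is Runge in $\C^n$. By the Schwarz lemma and Koebe's theorem,
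$$\dist(z,\partial G)\leq\frac{1-|\varphi(z)|^2}{|\varphi'(z)|}\leq4\dist(z,\partial G).$$
The first inequality gives $W_0\subset D_G$.

Each $G_a$ is covered by three strips of width $2\delta$. Comparing areas, a disc in $G_a$ has radius less than $4\delta$. So if the added strips are thin, then $\dist(z,\partial G)<5\delta$ on $G$, and $|w|<5$ on $D_G$. Moreover, as the strips shrink, $\dist(z,\partial G)$ tends to $0$ uniformly outside any neighborhood of $\bigcup\overline G_a$. Thus $D_G$ can be made to lie in any given neighborhood of $L$.

Put $D'=\Phi(D_G)$. Then $P\subset D'\subset U$. By $(*)$, the images under $\Phi$ of the polynomially convex compact subsets of $D_G$ are $\OO(X')$-convex. They exhaust $D'$, so $D'$ is Runge in $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $D'$ with the unit ball, and let $D\subset\subset D'$ be a concentric ball containing $P$. Then $D$ is Runge in $D'$, and hence in $X'$. By Proposition \ref{hull}, the polynomial hull of $P$ meets $Z$, whereas $D\cap Z=\emptyset$. This proves (i).

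Let $Y$ and $f$ be as in (ii), and let $K\subset f^{-1}(D)$ be compact. By Proposition \ref{low}, $f(\widehat K)\subset U\subset X'$. For $\varphi\in\OO(X')$ the function $\varphi\circ f$ is therefore holomorphic near $\widehat K$. By (LM), its modulus has the same maximum on $\widehat K$ as on $K$. So $f(\widehat K)$ lies in the $\OO(X')$-hull of $f(K)$, which is contained in $D$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) A small coordinate ball $B$ in a Stein manifold is Runge. Place a scaled copy of $D$ in $B$. It is not Runge in $B$, so it is not Runge in the manifold. For $f$ and $Y$ as in (ii), $f^{-1}(B)$ is Stein and Runge in $Y$, and $f^{-1}(D)$ is Runge in $f^{-1}(B)$ by the theorem.

(b) Let $D\subset\C^{k+1}$ be given by the theorem, and let $\Psi$ be a biholomorphism of $D$ onto the unit ball. The domain
$$\{(z',z'')\in D\times\C^{n-k-1}:\ |\Psi(z')|^2+|z''|^2<1\}$$
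is biholomorphic to the ball and meets $\C^{k+1}\times\{0\}$ in $D$. It is Runge in $D\times\C^{n-k-1}$, and this product satisfies (ii) for $\dim Y\leq k$. Hence so does the domain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} Abe, M.: Polynomial convexity and strong disk property. {\it J. Math. Anal. Appl.} {\bf 321}, 32--36, 2006.

\bibitem{BT} Bedford, E.; Taylor, B.A.: A new capacity for plurisubharmonic functions. {\it Acta Math.} {\bf 149}, 1--40, 1982.

\bibitem{Br} Bremermann, H.J.: Die Charakterisierung Rungescher Gebiete durch plurisubharmonische Funktionen. {\it Math. Ann.} {\bf 136}, 173--186, 1958.

\bibitem{CJ} Col\c toiu, M.; Joi\c ta, C.: On Runge-curved domains in Stein spaces. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 16}, 1185--1192, 2016.

\bibitem{FS} Forn\ae ss, J.E.; Stout, E.L.: Polydiscs in complex manifolds. {\it Math. Ann.} {\bf 227}, 145--153, 1977.

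\bibitem{HKR} Huang, G.; Kutzschebauch, F.; Rong, F.: Non-Runge Fatou--Bieberbach domains in Stein manifolds with the density property and non-tame families of Stein structures. arXiv:2603.04903, 2026.

\bibitem{Jo} Joi\c ta, C.: On a problem of Bremermann concerning Runge domains. {\it Math. Ann.} {\bf 337}, 395--400, 2007.

\bibitem{Le} Lelong, P.: Domaines convexes par rapport aux fonctions plurisousharmoniques. {\it J. Analyse Math.} {\bf 2}, 178--208, 1952.

\bibitem{Ry} Rosay, J.-P.: Polynomial convexity and Rossi's local maximum principle. {\it Michigan Math. J.} {\bf 54}, 427--438, 2006.

\bibitem{Ro} Rossi, H.: The local maximum modulus principle. {\it Ann. of Math.} {\bf 72}, 1--11, 1960.

\bibitem{St} Stolzenberg, G.: Uniform approximation on smooth curves. {\it Acta Math.} {\bf 115}, 185--198, 1966.

\bibitem{Wo} Wold, E.F.: A Fatou--Bieberbach domain in $\C^2$ which is not Runge. {\it Math. Ann.} {\bf 340}, 775--780, 2008.

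\end{thebibliography}
\end{document}
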